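# A short proof that expected surface development determines the law of a random surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Oberhauser proved that the surface development characteristic function determines the law of a $\rho$-Hölder random surface for $\rho>1/2$. They also proved that it metrizes weak convergence on compact sets of laws. We give a short elementary proof. An explicit connection realizes $X\mapsto\int q\cdot X$ as a matrix entry of the development, for any polynomial $q$ of mean zero. This reduces the theorem to uniqueness of Fourier transforms on $\mathbb R^k$. Existence and local Lipschitz continuity of the development, for all matrix connections, follow from the one-parameter Young inequality in a Banach algebra.

## 1. Previous results and what is new

The theorem is due to Lee and Oberhauser [LO, Theorem 1.1]. Its precise form is their Theorem 8.8(2), Proposition 8.13 and Theorem 8.14. Their proof, the only one I know of, has four parts.

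1. They construct the development using a two-parameter Young inequality and a series of Gronwall estimates for rectangular increments.
2. They separate surfaces with different boundaries using the signature uniqueness theorem for rough paths [BGLY] and the separation theorem of [CL].
3. They separate surfaces with equal boundaries by polynomial integrals against an area process.
4. They pass from surfaces to laws using direct sums of connections, together with the Stone–Weierstrass and duality theorems for the strict topology.

Later work constructs developments of rough surfaces [L, CDET] and proves injectivity up to thin homotopy for piecewise linear surfaces [BL].

The contribution here is a simpler proof, based on two observations.

- **One identity replaces parts 2–4.** Using the forms $ds\wedge dx_i$ and $dt\wedge dx_i$ together gives every mean-zero polynomial moment of the surface, with no boundary term (Lemma 3). This leads to an explicit formula, (6), for the characteristic functions of the finite-dimensional distributions.
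- **Part 1 needs only one-parameter estimates.** Hölder matrix functions of $t$ form a Banach algebra. Solving one linear equation in this algebra gives the regularity and stability of parallel transport in both parameters at once (Section 5).

Several ingredients have precedents. Nilpotent connections produce polynomial weights in [LO, Proposition 7.5]. For time-augmented paths, uniqueness through polynomial moments appears in [CGS, Lemma 2.6]. The form of the metric comes from [LLN]. Viewing a surface as a path of paths is standard in higher gauge theory [BS], and two-parameter integration is built from one-parameter integration in [CG].

We use no result of [LO]. Beyond basic analysis and measure theory, the proof uses three textbook facts:

- Young's inequality, stated in (7);
- a probability measure on $\mathbb R^k$ is determined by its Fourier transform;
- the weak topology on the Radon probability measures of a metric space is metrizable [Bo, Theorem 8.3.2].

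## 2. Definitions and statement

**Surfaces.** Fix $\rho\in(\frac12,1]$ and let $Q=[0,1]^2$. For a Banach space $V$, let $C^\rho(V)$ be the space of $\rho$-Hölder paths $[0,1]\to V$. Its norm is $\sup|x|+[x]$, where $[x]$ is the Hölder seminorm.

Regard a surface $X$ as the path $s\mapsto X_{s,\cdot}$, and put $S(V)=C^\rho(C^\rho(V))$. The norm of $S(V)$ is equivalent to the sum of the suprema of
$$
|X_{s,t}|,\quad \frac{|X_{s',t}-X_{s,t}|}{|s'-s|^\rho},\quad \frac{|X_{s,t'}-X_{s,t}|}{|t'-t|^\rho},\quad \frac{|X_{s',t'}-X_{s',t}-X_{s,t'}+X_{s,t}|}{|s'-s|^\rho|t'-t|^\rho}.
$$
Thus $S(V)$ is the Hölder space of [LO], and it is symmetric in $s$ and $t$. Let
$$\mathcal X=\{X\in S(\mathbb R^d):X_{0,0}=0\},\qquad \bar X_{s,t}=(s,t,X_{s,t}).$$
We index the coordinates of $\bar X$ by $\mathsf s<\mathsf t<1<\dots<d$.

**Connections.** Let $\phi=\begin{pmatrix}I_n&0\\0&0\end{pmatrix}$ have size $(n+p)\times(n+m)$. A *matrix 2-connection* $\omega$ consists of square matrices $\alpha^i$ and $\beta^i$, of orders $n+m$ and $n+p$, and $(n+m)\times(n+p)$ matrices $\gamma^{ij}$ for $i<j$, such that
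$$
\phi\alpha^i=\beta^i\phi,\qquad \gamma^{ij}\phi=[\alpha^i,\alpha^j],\qquad \phi\gamma^{ij}=[\beta^i,\beta^j]. \tag{1}
$$

**Development.** Write $Y=\bar X$ and $\alpha(Y)=\sum_i\alpha^iY^i$. Let $F^\alpha_{s,t}$ be the final value of the solution of $dF=F\,d\alpha(Y)$, started at $I$, along the broken line $(0,0)\to(0,t)\to(s,t)$. Define $F^\beta$ in the same way. Following [LO, §6.1], set
$$
T^{ij}=F^\alpha\gamma^{ij}(F^\beta)^{-1},\qquad A^{ij}_{s,t}=\oint_{\partial([0,s]\times[0,t])}Y^i\,dY^j, \tag{2}
$$
$$
Z_t=\sum_{i<j}\iint_{[0,1]\times[0,t]}T^{ij}\,dA^{ij},\qquad H_t=\int_0^t(I+H\phi)\,dZ. \tag{3}
$$
The *surface development* is $H^\omega(\bar X)=H_1$.

Here boundaries run counterclockwise, and single integrals are Young integrals. The double integral $\iint f\,dg$ is the limit, as the mesh tends to zero, of the grid sums $\sum_{j,k}f_{s_j,t_k}\square_{jk}g$. The symbol $\square_{jk}g$ denotes the rectangular increment over $[s_j,s_{j+1}]\times[t_k,t_{k+1}]$.

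**Proposition 1.** *For all $n,m,p$, the development $H^\omega(\bar X)$ is well defined and is Lipschitz in $(\omega,X)$ on bounded sets.*

This corresponds to [LO, Theorem 6.4]. We prove it in Section 5, independently of Sections 3 and 4.

**The characteristic function and the metric.** For a Borel probability measure $\mu$ on $\mathcal X$, put
$$
\Phi_\mu(\omega,\ell)=\int_{\mathcal X}\exp\big(\mathrm i\langle\ell,H^\omega(\bar X)\rangle\big)\,\mu(dX),
$$
where $\langle\cdot,\cdot\rangle$ is the Frobenius inner product.

Let $\mathcal M_n$ be the restricted class of connections of [LO, §8.2]. In this class $m=p=n$, the lower right block of $\alpha^i$ vanishes for $i\ne\mathsf s$, and that of $\beta^i$ vanishes for $i\neq\mathsf t$. The entries left free by (1) identify $\mathcal M_n$ with a Euclidean space, and the other entries are polynomials in them.

Let $B_n$ be the closed unit ball of $2n\times2n$ matrices. Let $\pi_n$ be the product of the standard Gaussian measure on $\mathcal M_n$ and the uniform probability measure on $B_n$. Define
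$$
D(\mu,\nu)=\sum_{n\ge1}\frac1{n!}\int_{\mathcal M_n\times B_n}|\Phi_\mu-\Phi_\nu|\,d\pi_n. \tag{4}
$$

**Theorem 2.**

*(a) Let $\mu,\nu$ be Borel probability measures on $\mathcal X$ with $\Phi_\mu=\Phi_\nu$ on every $\mathcal M_n\times B_n$. Then they have the same finite-dimensional distributions. If one of them is Radon, then $\mu=\nu$.*

*(b) $D$ is a metric on the set $\mathcal P$ of Radon probability measures on $\mathcal X$. Weak convergence implies convergence in $D$, and $D$ metrizes the weak topology on every weakly compact subset of $\mathcal P$.*

Borel sets and weak convergence refer to the Hölder norm. We assume no moment conditions and no approximability by smooth surfaces. Three conventions need comment.

- Surfaces are based at $0$, as in the precise statements of [LO, §8]. This is necessary because development is translation invariant.
- The proof in [LO] also treats probability measures as Radon, that is, inner regular with respect to compact sets. Remark 3 in Section 6 shows that nothing is lost by this.
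- In (4) the modulus is outside the expectations over surfaces, as in the metric for paths in [LO, Theorem 2.5]. The printed Definition 8.12 of [LO] has it inside. That would give a non-Dirac law positive distance from itself, so (4) is the necessary reading.

## 3. Polynomial moments are surface developments

**Lemma 3.** *Let $q:Q\to\mathbb R^d$ be a polynomial with $\int_Qq=0$. There are $n$ and $(\omega_q,\ell_q)\in\mathcal M_n\times B_n$ such that*
$$
\langle\ell_q,H^{\omega_q}(\bar X)\rangle=\int_Qq\cdot X\,ds\,dt\qquad\text{for all }X\in\mathcal X.
$$

*Proof.* Define polynomials
$$
\bar q(t)=\int_0^1q(r,t)\,dr,\qquad f(s,t)=\int_0^s\big(q(r,t)-\bar q(t)\big)\,dr,\qquad g(s,t)=-\int_0^t\bar q(r)\,dr.
$$
Then $q=\partial_sf-\partial_tg$. Moreover $f$ vanishes for $s\in\{0,1\}$, and $g$ vanishes for $t\in\{0,1\}$.

Take $n$ larger than the degrees of $f$ and $g$, and index $n\times n$ matrices by $0,\dots,n-1$. Let $J$ have entries $J_{j,j+1}=1$ and zeros elsewhere, so that $(e^{sJ})_{0j}=s^j/j!$. For a scalar polynomial $\psi$ of degree less than $n$, put $U(\psi)_{jk}=\partial_s^j\partial_t^k\psi(0,0)$. Taylor's formula reads
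$$
\big(e^{sJ}\,U(\psi)\,e^{tJ^\top}\big)_{00}=\psi(s,t).
$$

Write $\widehat M=\begin{pmatrix}0&0\\0&M\end{pmatrix}$. Define $\omega_q$ by
$$
\alpha^{\mathsf s}=\widehat J,\qquad \beta^{\mathsf t}=-\widehat{J^\top},\qquad \gamma^{\mathsf si}=\widehat{U(g^i)},\qquad \gamma^{\mathsf ti}=\widehat{U(f^i)}\qquad(1\le i\le d),
$$
with all other components zero. Both sides of each equation in (1) vanish, so $\omega_q\in\mathcal M_n$.

We have $F^\alpha_{s,t}=\operatorname{diag}(I,e^{sJ})$ and $(F^\beta_{s,t})^{-1}=\operatorname{diag}(I,e^{tJ^\top})$. Hence $Z$ is supported in the lower right block. So $Z\phi=0$, and $H=Z$ solves (3). Let $\ell_q\in B_n$ be the matrix unit that selects the $00$ entry of this block. Then
$$
\langle\ell_q,H^{\omega_q}(\bar X)\rangle=\sum_{i=1}^d\Big(\iint_Qg^i\,dA^{\mathsf si}+\iint_Qf^i\,dA^{\mathsf ti}\Big). \tag{5}
$$

Integration by parts around the loop in (2) gives
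$$
A^{\mathsf si}_{s,t}=\int_0^s(X^i_{r,t}-X^i_{r,0})\,dr,\qquad A^{\mathsf ti}_{s,t}=-\int_0^t(X^i_{s,r}-X^i_{0,r})\,dr.
$$
If a polynomial $\psi$ vanishes for $t\in\{0,1\}$, summation by parts in $k$ gives
$$
\sum_{j,k}\psi(s_j,t_k)\,\square_{jk}A^{\mathsf si}
=-\sum_{j,k}\big(\psi(s_j,t_{k+1})-\psi(s_j,t_k)\big)\int_{s_j}^{s_{j+1}}X^i_{r,t_{k+1}}\,dr.
$$
By uniform continuity this tends to $-\int_Q(\partial_t\psi)X^i$. So the first integral in (5) equals $-\int_Q(\partial_tg^i)X^i$. Exchanging $s$ and $t$ shows that the second equals $\int_Q(\partial_sf^i)X^i$. Their sum is $\int_Qq^iX^i$. ∎

## 4. Proof of Theorem 2

**(a)** For $z\in Q$, let $\kappa_{N,z}$ be the probability density on $Q$ proportional to the polynomial $w\mapsto(2-|w-z|^2)^N$. For $0<\varepsilon<1$, its mass outside the $\varepsilon$-disc about $z$ is at most
$$C_\varepsilon\Big(\frac{2-\varepsilon^2}{2-\varepsilon^2/4}\Big)^N,$$
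by comparison with its mass in the $\varepsilon/2$-disc. Hence $\int_Q\kappa_{N,z}X\to X_z$ for every continuous $X$.

Given finitely many $z_j\in Q$ and $\xi_j\in\mathbb R^d$, put
$$q_N=\sum_j\xi_j\,(\kappa_{N,z_j}-\kappa_{N,(0,0)}).$$
This polynomial has mean zero. Since $X_{0,0}=0$, we have $\int_Qq_N\cdot X\to\sum_j\xi_j\cdot X_{z_j}$. Lemma 3 and dominated convergence give
$$
\boxed{\ \int_{\mathcal X}\exp\Big(\mathrm i\sum_j\xi_j\cdot X_{z_j}\Big)\,\mu(dX)=\lim_{N\to\infty}\Phi_\mu(\omega_{q_N},\ell_{q_N}).\ } \tag{6}
$$
By Fourier uniqueness, $\mu$ and $\nu$ have the same finite-dimensional distributions. They therefore agree on the $\sigma$-algebra generated by the evaluations $X\mapsto X_z$.

This $\sigma$-algebra contains every compact set $K\subset\mathcal X$. Indeed, $K$ is also compact, hence closed, in the uniform norm. So for a dense sequence $(X^{(j)})$ in $K$,
$$
K=\Big\{X\in\mathcal X:\ \inf_j\sup_{z\in Q\cap\mathbb Q^2}|X_z-X^{(j)}_z|=0\Big\}.
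$$
If $\mu$ is Radon, inner regularity now gives $\mu(E)\le\nu(E)$ for every Borel set $E$. Taking complements gives equality.

**(b)** Clearly $D$ is a finite pseudometric. By Proposition 1 and dominated convergence, each $\Phi_\mu$ is continuous on $\mathcal M_n\times B_n$. Since $\pi_n$ has full support, $D(\mu,\nu)=0$ forces $\Phi_\mu=\Phi_\nu$ there for all $n$. By (a), $\mu=\nu$.

Suppose $\mu_k\to\mu$ weakly. The integrand defining $\Phi$ is bounded and continuous in $X$, so $\Phi_{\mu_k}\to\Phi_\mu$ pointwise. Dominated convergence gives $D(\mu_k,\mu)\to0$.

The weak topology on $\mathcal P$ is metrizable, so the identity map $(\mathcal P,\text{weak})\to(\mathcal P,D)$ is continuous. On a weakly compact set it is a continuous injection of a compact space into a Hausdorff space, and hence a homeomorphism onto its image. ∎

## 5. Proof of Proposition 1

We use Young's theorem [Y] in its standard Banach-valued form; see [FH, Chapter 4]. Let $b:V_1\times V_2\to W$ be a bounded bilinear map of Banach spaces, and let $f\in C^\rho(V_1)$ and $g\in C^\rho(V_2)$. Then the left-point Riemann sums of $\int b(f,dg)$ converge, and
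$$
\Big|\int_u^vb(f,dg)-b(f_u,g_v-g_u)\Big|\le c\,\|b\|\,[f]\,[g]\,(v-u)^{2\rho}. \tag{7}
$$
Here $c$ depends only on $\rho$, and the seminorms are taken over $[u,v]$. Two consequences are immediate.

- **(Y1)** The map $(f,g)\mapsto\int_0^\cdot b(f,dg)$ is bilinear and bounded into $C^\rho(W)$, with norm $O(\|b\|)$.
- **(Y2)** A Riemann sum of mesh $\varepsilon$ differs from the integral by at most $c\|b\|[f][g]\varepsilon^{2\rho-1}$.

Call a map between normed spaces *tame* if it is Lipschitz on bounded sets. Bounded linear and bilinear maps are tame, and so are compositions of tame maps.

**Lemma 4.** *Let $\mathcal B$ be a unital Banach algebra. For $x\in C^\rho(\mathcal B)$, the equation $P=1+\int_0^\cdot P\,dx$ has a unique solution $P(x)\in C^\rho(\mathcal B)$. The map $x\mapsto P(x)$ is tame.*

*Proof.* Give Hölder paths on $[u,u+h]$ the norm $|f_u|+h^\rho[f]$. By (7), the operator $L_xf=\int_u^\cdot f\,dx$ has norm at most $(1+c)[x]h^\rho$. Given $R$, choose $h=1/N$ so that this is at most $1/2$ whenever $[x]\le R$.

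The unique solution on $[u,u+h]$ with initial value $a$ is then $(1-L_x)^{-1}a$. It is Lipschitz in $(x,a)$ for $[x]\le R$ and bounded $a$, because $\|(1-L_x)^{-1}\|\le2$ and
$$
(1-L_x)^{-1}-(1-L_y)^{-1}=(1-L_x)^{-1}L_{x-y}(1-L_y)^{-1}.
$$
Concatenate the solutions on the $N$ consecutive intervals of length $h$. ∎

For matrix-valued $x$ we also have
$$P(x)^{-1}=P(-x^\top)^\top. \tag{8}$$
Indeed, by (7) the increment of $P(x)P(-x^\top)^\top$ over $[u,v]$ is $O((v-u)^{2\rho})$, since the first-order terms cancel. As $2\rho>1$, this product is constant.

We now check that each object in (2) and (3) is a tame function of $(\omega,Y)$, for $Y\in S(\mathbb R^{d+2})$. The relations (1) play no role. Write $\mathrm{Mat}$ for the matrices of the appropriate size, with the operator norm.

**Transport.** The space $\mathcal B=C^\rho(\mathrm{Mat})$ of square matrix functions of $t$ is a Banach algebra under pointwise multiplication, and $C^\rho(\mathcal B)=S(\mathrm{Mat})$. Apply Lemma 4 to the path $x_s=\alpha(Y_{s,\cdot})\in\mathcal B$.

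Evaluation at $t$ is a bounded algebra homomorphism. Therefore $P(x)_s(t)$ is the transport from $(0,t)$ to $(s,t)$, and
$$
F^\alpha_{s,\cdot}=P\big(\alpha(Y_{0,\cdot})\big)\,P(x)_s\qquad\text{in }\mathcal B.
$$
The first factor comes from Lemma 4 in the algebra $\mathrm{Mat}$. So $F^\alpha\in S(\mathrm{Mat})$ is tame. By (8), so is $(F^\beta)^{-1}=(F^{-\beta^\top})^\top$. Hence so is the product $T^{ij}$.

**Area.** Put
$$
h_{s,t}=\int_0^sY^i_{r,t}\,d_rY^j_{r,t},\qquad v_{s,t}=\int_0^tY^i_{s,r}\,d_rY^j_{s,r}.
$$
By (Y1) for multiplication in $C^\rho(\mathbb R)$, the surface $h\in S(\mathbb R)$ is tame. By symmetry, so is $v$. Hence so is
$$A^{ij}_{s,t}=h_{s,0}+v_{s,t}-h_{s,t}-v_{0,t}.$$

**The double integral.** On $C^\rho(\mathbb R)$, consider the bounded bilinear form $b(x,y)=\int_0^1x\,dy$. Let $b_\sigma$ be its Riemann sum over a partition $\sigma$ of mesh $|\sigma|$. By (Y2), $\|b_\sigma-b\|\le c|\sigma|^{2\rho-1}$.

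View $f,g\in S(\mathbb R)$ as the paths $t\mapsto f_{\cdot,t}$ and $t\mapsto g_{\cdot,t}$. For a partition $\tau$ of $[0,t]$, their grid sum over $\sigma\times\tau$ is the Riemann sum over $\tau$ of $\int_0^tb_\sigma(f,dg)$. By (Y2) for $b_\sigma$ and (Y1) for $b_\sigma-b$, it differs from $\int_0^tb(f,dg)$ by $O(|\tau|^{2\rho-1}+|\sigma|^{2\rho-1})$. Thus the double integral exists, and
$$
\iint_{[0,1]\times[0,t]}f\,dg=\int_0^tb(f,dg).
$$
Applying (Y1) entrywise shows that $Z\in C^\rho(\mathrm{Mat})$ is tame.

**The equation for $H$.** If $H\in C^\rho(\mathrm{Mat})$ solves (3), then $I+H\phi$ solves the equation of Lemma 4 driven by $Z\phi$. Therefore
$$
H=\int_0^\cdot P(Z\phi)\,dZ.
$$
Conversely, this formula gives $I+H\phi=P(Z\phi)$, so it solves (3). It is tame by Lemma 4 and (Y1). This proves Proposition 1 and completes the proof of Theorem 2. ∎

## 6. Remarks

These remarks are not needed for the proof.

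**Remark 1 (a simpler metric).** Enumerate the mean-zero polynomials with rational coefficients as $q_1,q_2,\dots$. They are uniformly dense among all mean-zero polynomials. The argument of Section 4 therefore proves Theorem 2(b) also for
$$
\sum_{k\ge1}2^{-k}\,\big|\Phi_\mu(\omega_{q_k},\ell_{q_k})-\Phi_\nu(\omega_{q_k},\ell_{q_k})\big|.
$$
For this metric, all the required continuity is visible in Lemma 3. So Sections 3 and 4 alone give separation of laws and the existence of a metric, as asserted in [LO, Theorem 1.1]. Section 5 is needed only to cover general connections and the Gaussian metric (4).

**Remark 2 (universality).** Theorem 8.8(1) of [LO] adds that the functions $\exp(\mathrm i\langle\ell,H^\omega(\bar X)\rangle)$, with $\omega\in\bigcup_n\mathcal M_n$, span a dense subspace of $C_b(\mathcal X,\mathbb C)$ in the strict topology. This also follows. By the proof of (a), a complex Radon measure that annihilates these functions vanishes on compact sets, and so is zero. Complex Radon measures form the dual of $C_b(\mathcal X,\mathbb C)$ in the strict topology [G], so Hahn–Banach gives density.

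**Remark 3 (the Radon hypothesis is either automatic or necessary).** The space $\mathcal X$ is complete and has the cardinality of the continuum. Hence every Borel probability measure on it is Radon, unless there is a probability measure $\lambda$ on all subsets of $[0,\frac12]$ that vanishes on points [Bi, Appendix III]. If such a $\lambda$ exists, then $\Phi$ does not separate general Borel measures, as a classical argument of Sierpiński shows.

Condition $\lambda$ on a non-null set $W$ of least cardinality. Well-order $W$ so that all proper initial segments have smaller cardinality, and hence are null. The two iterated integrals against $\lambda$ define probability measures on all subsets of $W^2$. They agree on Borel sets by Fubini's theorem, but they give the set $\{(a,b):a\prec b\}$ masses $0$ and $1$.

Push both measures forward to $\mathcal X$ by
$$(a,b)\mapsto\big((s-a)_+^\rho+(t-b)_+^\rho\big)e_1.$$
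Distinct points have images at distance at least $1$. So every subset of the image is closed, and the two image measures are distinct Borel measures. However, this map is continuous for every Hölder exponent $\rho'\in(\frac12,\rho)$. By Proposition 1 with exponent $\rho'$, the development is continuous in $(a,b)$. The two measures therefore have the same $\Phi$.
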